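\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Assu}[Thm]{Assumption}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\J}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\begin{flushleft}
{\Large\bf A short proof of long-range scattering for critical homogeneous
nonlinear Schr\"odinger equations with time-decaying harmonic potentials}
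\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kawamoto and Miyazaki solved the final state problem for the nonlinear
Schr\"odinger equation with a time-decaying harmonic potential and a
homogeneous nonlinearity of critical degree. We give a short proof of their
theorem. Each non-resonant Fourier mode of the nonlinearity is cancelled by one
explicit corrector, which is estimated by the heat semigroup and one
integration by parts in space. No factorization of the propagator, weighted
Strichartz estimate or fractional chain rule is needed. The same proof removes
the restriction on the strength of the potential and replaces the summability
condition on the Fourier coefficients by Lipschitz continuity.
\end{abstract}

\section{Introduction}

Let $d\le 3$ and $\lambda\in[0,1/2)$. We study complex-valued solutions
$u(t,x)$, $x\in\R^d$, of
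\begin{equation}\label{NLS}\tag{NLS}
 \cL u=F(u),\qquad \cL=i\partial_t+\frac12\Delta-\frac{\sigma(t)}{2}|x|^2
\end{equation}
for large $t$. The real coefficient $\sigma$ satisfies
$t^2\sigma(t)\to\lambda(1-\lambda)$, and $F\colon\C\to\C$ obeys
\begin{equation}\label{hom}
 F(\alpha z)=\alpha^{1+p}F(z)\quad(\alpha>0,\ z\in\C),\qquad
 p=\frac{2}{d(1-\lambda)}.
\end{equation}
For this power, the nonlinearity acts on a linear wave like a potential of size
$1/t$. The final state problem asks for a solution with a prescribed behavior
as $t\to\infty$. Our purpose is to simplify its solution by Kawamoto and
Miyazaki \cite{KM23}.

For $\sigma\equiv0$ and gauge-invariant $F$, Ozawa \cite{O} and Ginibre and
Ozawa \cite{GO} constructed solutions that approach a free wave with a
logarithmic phase correction. Polynomial terms without gauge invariance were
treated in \cite{MTT,ST} by adding a second term to the approximate solution,
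and in \cite{HNST,HNW} by integrating by parts in time. Masaki and Miyazaki
\cite{MM} reached general homogeneous nonlinearities by expanding them in
Fourier series. Masaki, Miyazaki and Uriya \cite{MMU} did the same for $d=3$.

With the potential, the gauge-invariant case is due to Kawamoto and Muramatsu
\cite{KMu} for the initial value problem and to Kawamoto \cite{Ka} for the final
state problem. General $F$ is the subject of \cite{KM23}. Both \cite{Ka} and
\cite{KM23} rely on time-weighted Strichartz estimates (see \cite{KY}) and
require $\lambda$ to be small. For gauge-invariant $F$ this requirement was
lifted in \cite{KM24} by means of the generator of Galilean transformations.
That operator does not act as a derivative on other nonlinearities; see
\cite{KMM}.

Our hypothesis on the potential is the following.

\begin{Assu}\label{A1}
For some $t_0>0$ we have $\sigma\in C^1([t_0,\infty);\R)$ and
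$\sigma'(t)=O(t^{-3})$. The equation $\zeta''+\sigma\zeta=0$ has a real
solution such that $\zeta(t)=ct^{1-\lambda}+O(t^\lambda)$ for some $c>0$, and
such that $t^\lambda\zeta'(t)$ and $t^{1+\lambda}\zeta''(t)$ have finite limits
as $t\to\infty$.
\end{Assu}

\begin{Rem}\label{R1}
This follows from \cite[Assumption 1.1]{KM23} with $\zeta=\zeta_2$ and
$c=c_2^{(0)}$. The limits are assumed there for the absolute values, but a
continuous real function converges if its absolute value does. An example is
$\sigma(t)=\lambda(1-\lambda)t^{-2}$, which includes $\sigma\equiv0$.
\end{Rem}

Following \cite{MM}, we set $g(\theta)=F(e^{i\theta})$ and
$g_n=\frac1{2\pi}\int_0^{2\pi}g(\theta)e^{-in\theta}\,d\theta$. If $g$ is
Lipschitz continuous, then $\sum n^2|g_n|^2<\infty$ by Parseval's identity.
Hence $\sum|g_n|<\infty$ and
\begin{equation}\label{exp}
 F(z)=\sum_{n\in\Z}g_n|z|^{1+p-n}z^n ,
\end{equation}
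where every term is read as $0$ at $z=0$.

\subsection*{Notations}
We write $\norm{\cdot}_r$ for the norm of $L^r(\R^d)$, $\J{a}=(1+|a|^2)^{1/2}$,
and $\widehat u$ for the unitary Fourier transform. The condition
$u\in H^{0,\delta}\cap\dot H^{-\delta}$ means that $\widehat u\in H^\delta$ and
$|\xi|^{-\delta}\widehat u\in L^2$. The norm $\norm{g}_{\Lip}$ is the sum of
$\sup|g|$ and the Lipschitz constant of $g$. A pair $(q,r)$ is admissible if
$1/q+d/(2r)=d/4$ with $2<q\le\infty$ and $2\le r\le\infty$. One such pair is
\[
 (q_*,r_*)=\Big(\frac{4(p+2)}{dp},\,p+2\Big),\qquad\text{for which}\quad
 q_*>2+\frac4d .
\]
A \emph{solution} on an interval $I$ is a function in
$C(I;L^2)\cap L^{q_*}_{\rm loc}(I;L^{r_*})$ that satisfies \eqref{NLS} in the
sense of distributions. By the proof of Lemma~\ref{Str}, this is equivalent to
Duhamel's formula. Constants implied by $\lesssim$, $\sim$ and $O(\cdot)$ never
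depend on $t$ or on the Fourier index $n$. Finally,
\[
 \rho=1-2\lambda,\qquad \beta=\frac{d\rho}{4},\qquad c_+=c^{1/(1-\lambda)} .
\]

\subsection{Main results}

\begin{Assu}\label{A2}
$F$ satisfies \eqref{hom}, $g$ is Lipschitz continuous and $g_1\in\R$. If
$\lambda=0$, then also $g_0=0$.
\end{Assu}

The asymptotic profile with final data $u_+$ is
\begin{equation}\label{up}
\begin{aligned}
 u_p(t,x)&=(i\zeta(t))^{-\frac d2}\,e^{i\frac{\zeta'(t)|x|^2}{2\zeta(t)}}\,
 w\Big(t,\frac{x}{\zeta(t)}\Big),\\
 w(t)&=\widehat{u_+}\exp\Big(-i\frac{g_1}{c_+}|\widehat{u_+}|^p\log t\Big).
\end{aligned}
\end{equation}

\begin{Thm}\label{T}
Under Assumptions \ref{A1} and \ref{A2} there is $\ep_0>0$, depending only on
$d$, $\lambda$, $c$ and $\norm{g}_{\Lip}$, with the following property. Let
\[
 \frac d2<\delta\le\min(2,1+p),\qquad \gamma=\max(1,\delta),\qquad
 \Lambda(t)=t^{-\rho\delta/2}(\log t)^{\gamma},
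\]
and let $u_+\in H^{0,\delta}\cap\dot H^{-\delta}$ satisfy
$\norm{\widehat{u_+}}_\infty<\ep_0$. Then \eqref{NLS} has a solution $u$ on some
interval $[T,\infty)$ such that, for every admissible pair $(q,r)$,
\begin{equation}\label{main}
 \norm{u-u_p}_{L^q([t,\infty);L^r)}\lesssim\Lambda(t)\qquad(t\ge T).
\end{equation}
If $\widetilde u$ is a solution on $[\widetilde T,\infty)$ and
$\norm{\widetilde u(t)-u_p(t)}_2=o(t^{-\beta})$, then $\widetilde u=u$ for
$t\ge\max(T,\widetilde T)$.
\end{Thm}

This contains Theorem 1.4 of \cite{KM23} and the uniqueness statement in
Remark 1.9 there (we use the numbering of the arXiv version). Besides the
conditions in Remark~\ref{R1}, that theorem assumes:
\begin{itemize}
\item $\lambda<4-\sqrt{15}$, $\lambda<1/5$, $\lambda<(13-2\sqrt{37})/21$ for
$d=1,2,3$ respectively;
\item $g_0=0$, $g_1\in\R$ and $\sum|n|^{1+a+\eta}|g_n|<\infty$, with $\eta>0$
and an explicit $a=a_d(\lambda)\ge0$;
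\item $\delta$ lies in a certain subinterval of
$\big(\frac{1+4\lambda-\lambda^2}{2\rho},1\big)$ if $d=1$, and of
$\big(\frac{d(1+\lambda)}{2\rho},\min(2,1+p)\big)$ if $d=2,3$;
\item $u_+\in H^{0,\gamma}\cap\dot H^{-\delta}$ and
$\norm{\widehat{u_+}}_\infty<\ep_0$.
\end{itemize}

\begin{Cor}[Kawamoto--Miyazaki]\label{Cor}
Under these hypotheses, let $0<\ep_1\le1/5$, $q_1=4$ and
$q_2=q_3=2/(1-2\ep_1)$. There is a solution $u$ on some $[T,\infty)$ such that
\begin{equation}\label{KM}
 \sup_{t\ge T}t^{b-\lambda}\norm{u(t)-u_p(t)}_2
 +\sup_{t\ge T}t^{b-2\lambda}
 \Big(\int_t^\infty\J{t'}^{-\lambda}\norm{u(t')-u_p(t')}_r^q\,dt'\Big)^{\frac1q}
 <\infty
\end{equation}
for all $b\in(2\lambda,\lambda+\rho\delta/2)$ and all admissible $(q,r)$ with
$q\ge q_d$. No other $C([T,\infty);L^2)$ function solves \eqref{NLS} and
satisfies \eqref{KM}, for these pairs, with some $b>(1+8\lambda-\lambda^2)/4$
if $d=1$, or some $b>\lambda+d(1+\lambda)/4$ if $d=2,3$.
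\end{Cor}

\begin{Rem}
The profile \eqref{up} is the function
$\mathcal M_1(t)\mathcal D(\zeta_2(t))\widehat w(t)$ that is defined in
\cite[Section 1.2]{KM23} and used throughout the proof there. In the statement
of the theorem in the arXiv version, the amplitude and the argument of
$\widehat{u_+}$ are printed with $t$ in place of $\zeta_2(t)$. This is a
misprint: already for $F=0$, the mass of a solution stays at the scale
$|x|\sim\zeta(t)$.
\end{Rem}

\begin{Rem}
Theorem~\ref{T} goes beyond Corollary~\ref{Cor} in several ways. It holds for
all $\lambda\in[0,1/2)$ and all Lipschitz $g$, it has no time weight, and it
needs only $u_+\in H^{0,\delta}$ when $d=1$. It also allows $g_0\ne0$ when
$\lambda>0$, because the potential then makes the mode $n=0$ non-resonant
(Lemma~\ref{omega}).
\end{Rem}

\subsection{Strategy of the proof and setting}

Put $\phi=\widehat{u_+}$, $\nu=g_1/c_+$ and $\kappa=\zeta^{-1/(1-\lambda)}$. We
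always have $\norm\phi_\infty\le1$. Fix $T_0\ge\max(t_0,3)$ so large that, on
$[T_0,\infty)$, we have $\zeta>0$ and $\kappa\le2/(c_+t)$, and
$t^\beta\Lambda(t)$ decreases to $0$. This is possible since
$\rho\delta/2>\beta$. We shall enlarge $T_0$ once more in
Section~\ref{S3} and once in Section~\ref{S4}.

For $n\in\Z$ and a function $b(t,y)$, define
\[
 (\cT_nb)(t,x)=\zeta^{-\frac d2}e^{in\Phi}\,b\Big(t,\frac x\zeta\Big),\qquad
 \Phi=\frac{\zeta'|x|^2}{2\zeta}-\frac{\pi d}{4}.
\]
The operator $\cT_1$ is the lens transform (see \cite{Ca}). For admissible
$(q,r)$,
\begin{equation}\label{scal}
 \norm{\cT_nb}_r=\zeta^{-2/q}\norm b_r,\qquad
 \norm{\cT_nb}_{r'}=\zeta^{2/q}\norm b_{r'} .
\end{equation}
By \eqref{up} and \eqref{exp},
\begin{equation}\label{modes}
 u_p=\cT_1w,\qquad F(u_p)=\kappa\sum_{n\in\Z}g_n\cT_nf_n,\qquad
 f_n=|w|^{1+p-n}w^n .
\end{equation}
Both the linear theory and the correctors come from one identity.

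\begin{Lem}\label{id}
Let $A=y\cdot\nabla+d/2$. Then $\cL\cT_n=\cT_n(P_n-\omega_n|y|^2)$, where
\[
 P_n=i\partial_t+i(n-1)\frac{\zeta'}{\zeta}A+\frac{\Delta}{2\zeta^2},\qquad
 \omega_n=\frac{n-1}{2}\big(n\zeta'^2-\sigma\zeta^2\big).
\]
\end{Lem}

\begin{proof}
The chain rule and $\zeta''=-\sigma\zeta$ give
\begin{align*}
 i\partial_t\cT_n&=\cT_n\Big(i\partial_t-i\frac{\zeta'}{\zeta}A
   +\frac n2(\zeta'^2+\sigma\zeta^2)|y|^2\Big),\\
 \frac12\Delta\cT_n&=\cT_n\Big(\frac{\Delta}{2\zeta^2}+in\frac{\zeta'}{\zeta}A
   -\frac{n^2}{2}\zeta'^2|y|^2\Big).
\end{align*}
Add these and use $|x|^2\cT_n=\zeta^2\cT_n|y|^2$.
\end{proof}

For $n\ne1$ the term $\omega_n|y|^2$ dominates $P_n$, except near $y=0$ and at
high frequencies. So we solve $\cL z=\kappa\cT_nf_n$ approximately by smoothing
$f_n$ and dividing by a regularization of $-\omega_n|y|^2$. Summing over $n$
yields the main step of the proof.

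\begin{Prop}\label{approx}
There is $u_a\in C([T_0,\infty);L^2)$ such that $\cR=\cL u_a-F(u_p)$ belongs to
$C([T_0,\infty);L^2)$ and, for every admissible $(q,r)$ and $t\ge T_0$,
\[
 t^{1/q}\norm{u_a(t)-u_p(t)}_r+t\norm{\cR(t)}_2\lesssim\Lambda(t).
\]
\end{Prop}

Several ingredients are borrowed. Explicit correctors go back to \cite{MTT,ST},
and a related second profile for general $F$ appears in \cite{MMU}.
Time-dependent smoothing is due to \cite{HNW}. Its dependence on $n$ comes from
\cite{MM}, and we smooth at the same scale as \cite{MMU,KM23}. Vanishing first
moments of the smoothing kernel are exploited in \cite{MMU}. Estimating
compositions by finite differences is a standard Besov space technique; see,
e.g., \cite{GOV}. The invariance of Strichartz norms under lens transforms is
also known (see \cite{Tao} for constant $\sigma$), and the pair $(q_*,r_*)$ is
that of Tsutsumi \cite{Ts}. What we add is the corrector \eqref{corr}, whose
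weight is cut off at a radius independent of $n$, and its direct estimate in
Lemma~\ref{nr}. This replaces the factorization identity, the integration by
parts in time and the commutator estimates of \cite{KM23}.

In Section~\ref{S2} we derive Theorem~\ref{T} from Proposition~\ref{approx}.
Section~\ref{S3} collects the preliminary estimates and treats the resonant
mode. Section~\ref{S4} treats the other modes and completes the proofs. One
elementary composition estimate is proved in the Appendix.

\section{Existence of solutions near the asymptotic profile}\label{S2}

We use the Strichartz estimates for the free equation
\cite[Theorem 2.3.3]{Caz}. Let $(q,r)$ and $(\tilde q,\tilde r)$ be admissible,
$J$ a compact interval, $\tau_1\in J$, $v_1\in L^2$ and
$f\in L^{\tilde q'}(J;L^{\tilde r'})$. Then
$(i\partial_\tau+\frac12\Delta)v=f$, $v(\tau_1)=v_1$ has exactly one solution in
$C(J;L^2)$. It is given by Duhamel's formula, and
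\[
 \norm v_{L^q(J;L^r)}\le C\norm{v_1}_2+C'\norm f_{L^{\tilde q'}(J;L^{\tilde r'})}
\]
with constants independent of $J$. For $q=\infty$ we can take $C=1$. Set
\[
 \norm z_{S(I)}=\norm z_{L^\infty(I;L^2)}+\norm z_{L^{q_*}(I;L^{r_*})},\qquad
 N(I)=L^1(I;L^2)+L^{q_*'}(I;L^{r_*'}).
\]

\begin{Lem}\label{Str}
Let $I\subset[T_0,\infty)$ be a compact interval, $t_1\in I$, $z_1\in L^2$ and
$f\in N(I)$. There is a unique $z\in C(I;L^2)$ with $\cL z=f$ and $z(t_1)=z_1$.
For admissible $(q,r)$ it satisfies
\begin{align}
 \norm z_{L^q(I;L^r)}&\le C_q\big(\norm{z_1}_2+\norm f_{N(I)}\big),\label{s1}\\
 \norm z_{L^\infty(I;L^2)}&\le\norm{z_1}_2+C_\infty\norm f_{N(I)},\label{s2}
\end{align}
where $C_q$ depends only on $d$, $\lambda$ and $q$.
\end{Lem}

\begin{proof}
Put $z=\cT_1v$ and $d\tau=\zeta^{-2}dt$. By Lemma~\ref{id}, $\cL z=f$ is
equivalent to
$(i\partial_\tau+\frac12\Delta)v=\widetilde f:=\zeta^2\cT_1^{-1}f$. For every
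admissible pair, \eqref{scal} gives
\[
 \norm v_2=\norm z_2,\qquad \norm v_r^q\,d\tau=\norm z_r^q\,dt\quad(q<\infty),
 \qquad \norm{\widetilde f}_{r'}^{q'}\,d\tau=\norm f_{r'}^{q'}\,dt .
\]
So the lemma is the free statement in other variables.
\end{proof}

We also need to solve from $t=\infty$. Suppose that
$\norm f_{N([t,2t])}\le K\Lambda(t)$ for all $t\ge T$, where $T\ge T_0$. Since
$\Lambda(2^jt)\le2^{-j\beta}\Lambda(t)$, we have
$\norm f_{N([t,t_1])}\le(1-2^{-\beta})^{-1}K\Lambda(t)$ for all $t_1>t$. By
\eqref{s1}, the solutions of $\cL z=f$, $z(t_1)=0$ therefore converge as
$t_1\to\infty$. The limit $\Gamma f\in C([T,\infty);L^2)$ is linear in $f$, and
\begin{equation}\label{s3}
 \cL\Gamma f=f,\qquad
 \norm{\Gamma f}_{L^q([t,\infty);L^r)}\le\frac{C_q}{1-2^{-\beta}}K\Lambda(t)
 \quad(t\ge T).
\end{equation}

\begin{Lem}\label{nl}
For each $\theta>0$ there is $\ep_0\in(0,1]$, depending only on $\theta$, $d$,
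$\lambda$, $c$ and $\norm g_{\Lip}$, such that
\[
 \norm{F(u_p+v_1)-F(u_p+v_2)}_{N(I)}\le\theta\norm{v_1-v_2}_{S(I)}
\]
whenever $\norm\phi_\infty\le\ep_0$, $t\ge T_0$, $I\subset[t,2t]$ and
$t^\beta\norm{v_j}_{S(I)}\le2\ep_0$ for $j=1,2$.
\end{Lem}

\begin{proof}
If $z_j=|z_j|e^{i\theta_j}$ with $|z_2|\le|z_1|$ and
$|\theta_1-\theta_2|\le\pi$, then
$|z_2||\theta_1-\theta_2|\le\frac\pi2|z_1-z_2|$. Since
$F(z_j)=|z_j|^{1+p}g(\theta_j)$, it follows that
$|F(z_1)-F(z_2)|\le C\norm g_{\Lip}|z_1|^p|z_1-z_2|$. Hence
\[
 |F(u_p+v_1)-F(u_p+v_2)|\le
 C\norm g_{\Lip}\big(|u_p|^p+|v_1|^p+|v_2|^p\big)|v_1-v_2| .
\]
On $I$ we have $|u_p|^p\le\kappa\ep_0^p\le2\ep_0^p/(c_+t)$, and we put the first
term in $L^1(I;L^2)$. For the others, $1-(p+2)/q_*=1-dp/4=p\beta$ and H\"older's
inequality give
\[
 \big\lVert|v_j|^p(v_1-v_2)\big\rVert_{L^{q_*'}(I;L^{r_*'})}
 \le\big(t^\beta\norm{v_j}_{S(I)}\big)^p\norm{v_1-v_2}_{S(I)} .
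\]
The total is at most $C(d,\lambda,c)\norm g_{\Lip}\,\ep_0^p\norm{v_1-v_2}_{S(I)}$.
\end{proof}

\begin{Prop}\label{abs}
Proposition~\ref{approx} implies Theorem~\ref{T}.
\end{Prop}

\begin{proof}
Let $C_0=1+(C_\infty+C_{q_*})/(1-2^{-\beta})$. Choose $\theta>0$ with
$C_0\theta\le1/2$ and $1+2C_0^2\theta\le2^\beta$, and take $\ep_0$ from
Lemma~\ref{nl}.

\emph{Existence.} Put $\cE=u_a-u_p-\Gamma\cR$. Proposition~\ref{approx} and
\eqref{s3} give
\begin{equation}\label{E}
 \norm\cE_{L^q([t,\infty);L^r)}\lesssim\Lambda(t)\qquad(t\ge T_0)
\end{equation}
for every admissible pair. Let $X_T$ be the Banach space of all
$v\in C([T,\infty);L^2)$ with
\[
 \norm v_{X_T}=\sup_{t\ge T}\Lambda(t)^{-1}\norm v_{S([t,\infty))}<\infty .
\]
Set $R=2\norm\cE_{X_{T_0}}$ and choose $T\ge T_0$ with
$RT^\beta\Lambda(T)\le\ep_0$. On the closed ball of radius $R$ in $X_T$ define
\[
 \Psi(v)=\cE+\Gamma\big(F(u_p+v)-F(u_p)\big).
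\]
Lemma~\ref{nl} and \eqref{s3} show that
$\norm{\Psi(v_1)-\Psi(v_2)}_{X_T}\le\frac12\norm{v_1-v_2}_{X_T}$. Also
$\norm{\Psi(0)}_{X_T}\le R/2$. So $\Psi$ has a fixed point $v$ in the ball, and
$u=u_p+v$ satisfies
\[
 \cL u=\cL u_a-\cR+F(u)-F(u_p)=F(u).
\]
Applying \eqref{E}, \eqref{s3} and Lemma~\ref{nl} to $v=\Psi(v)$ gives
\eqref{main} for every admissible pair.

\emph{Uniqueness.} Let $z=\widetilde u-u$ and $Z(t)=t^\beta\norm{z(t)}_2$, so
that $\cL z=F(u_p+v+z)-F(u_p+v)$ and $Z(t)\to0$. We claim that, for
$t\ge\max(T,\widetilde T)$,
\begin{equation}\label{back}
 2C_0Z(2t)<\ep_0\quad\Longrightarrow\quad Z(t)\le Z(2t).
\end{equation}
Let $I=[t',2t]$ with $t\le t'<2t$. We know that $t^\beta\norm v_{S(I)}\le\ep_0$.
As long as $t^\beta\norm z_{S(I)}\le\ep_0$, \eqref{s1} and Lemma~\ref{nl} give
$\norm z_{S(I)}\le C_0\norm{z(2t)}_2+\frac12\norm z_{S(I)}$. Thus
\[
 \norm z_{S(I)}\le2C_0\norm{z(2t)}_2<t^{-\beta}\ep_0 .
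\]
Now $\norm z_{S(I)}$ is continuous in $t'$ and tends to $\norm{z(2t)}_2$ as
$t'\to2t$. Hence this bound holds down to $t'=t$. By \eqref{s2} and
Lemma~\ref{nl},
\[
 \norm{z(t)}_2\le(1+2C_0^2\theta)\norm{z(2t)}_2\le2^\beta\norm{z(2t)}_2 ,
\]
which proves \eqref{back}. For all large $j$, downward induction with
\eqref{back} gives $Z(t)\le Z(2^jt)$. Letting $j\to\infty$, we get $z(t)=0$.
\end{proof}

\section{Preliminary estimates}\label{S3}

From now on $t\ge T_0$, $(q,r)$ is admissible, and
\[
 s=t^{-\rho},\qquad\text{so that}\qquad \Lambda=s^{\delta/2}(\log t)^\gamma\ge s .
\]
If $\psi(t)$ is bounded and $t\psi'(t)$ converges, then the limit is $0$. We
apply this to $\psi=t^{\lambda-1}\zeta$ and then to $\psi=t^\lambda\zeta'$, and
obtain from Assumption~\ref{A1} that
\begin{equation}\label{lim}
 t^\lambda\zeta'\to(1-\lambda)c,\qquad
 t^{1+\lambda}\zeta''\to-\lambda(1-\lambda)c .
\end{equation}
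Consequently, after enlarging $T_0$,
\begin{equation}\label{size}
 \zeta^2\sim\frac ts,\qquad \frac{\zeta'}{\zeta}\sim\frac1t,\qquad
 \sigma=O(t^{-2}),\qquad \kappa=\frac{1+O(s)}{c_+t}.
\end{equation}

\subsection{Estimates for second differences}

The functions $w$ and $f_n$ are $C^1$ in $t$ with values in $L^2$, and
\begin{equation}\label{dt}
 it\partial_tw=\nu f_1,\qquad it\partial_tf_n=n\nu|\phi|^pf_n,\qquad
 |f_n|\le|\phi| .
\end{equation}
We measure their regularity in space by
\[
 [f]_\delta=\sup_{k\ne0}|k|^{-\delta}\norm{f(\cdot+k)+f(\cdot-k)-2f}_2 .
\]

\begin{Lem}\label{comp}
$[w]_\delta\lesssim(\log t)^\gamma$, and
$[f_n]_\delta\lesssim(\J n\log t)^\gamma$ for all $n\in\Z$.
\end{Lem}

This is an application of Taylor's formula; see the Appendix.

\subsection{Properties of the heat semigroup}

We shall use the weight
\[
 W(t,y)=\frac{s}{s+|y|^2}.
\]

\begin{Lem}\label{heat}
Let $f\in L^2$ and $h>0$. With constants independent of $f$ and $h$,
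\begin{gather}
 h\norm{\Delta e^{h\Delta}f}_2+h^{1/q}\norm{(e^{h\Delta}-1)f}_r
 \lesssim h^{\delta/2}[f]_\delta,\label{h1}\\
 \norm{We^{h\Delta}f}_2\lesssim\norm{Wf}_2\qquad\text{if }h\le s.\label{h2}
\end{gather}
\end{Lem}

\begin{proof}
Let $K_h$ be the heat kernel. Since $\Delta K_h$ is even and has integral zero,
\[
 \Delta e^{h\Delta}f=\frac12\int\Delta K_h(k)
 \big(f(\cdot+k)+f(\cdot-k)-2f\big)\,dk .
\]
This gives $\norm{\Delta e^{h\Delta}f}_2\lesssim h^{\delta/2-1}[f]_\delta$. By
Young's inequality, $e^{h\Delta/2}$ maps $L^2$ to $L^r$ with norm $O(h^{-1/q})$.
Hence $\norm{\Delta e^{h\Delta}f}_r\lesssim h^{\delta/2-1/q-1}[f]_\delta$. Since
$1/q\le d/4<\delta/2$, we can integrate this in $h$ from $0$, and \eqref{h1}
follows. For \eqref{h2}, use $W(y)\le2(1+|k|^2/s)W(y-k)$ and
$\int K_h(k)(1+|k|^2/s)\,dk=1+2dh/s$.
\end{proof}

\subsection{Estimate for the resonant term}

\begin{Lem}\label{res}
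The function $z_1=\cT_1e^{s\Delta}w$ satisfies
\[
 t^{1/q}\norm{z_1-u_p}_r+t\norm{\cL z_1-g_1\kappa\cT_1f_1}_2\lesssim\Lambda .
\]
\end{Lem}

\begin{proof}
By \eqref{scal}, \eqref{h1} and Lemma~\ref{comp},
$\norm{z_1-u_p}_r\lesssim(\zeta^2s)^{-1/q}\Lambda\sim t^{-1/q}\Lambda$. By
Lemma~\ref{id} and \eqref{dt}, $\cL z_1-g_1\kappa\cT_1f_1$ is $\cT_1$ applied to
\[
 \Big(is'+\frac1{2\zeta^2}\Big)\Delta e^{s\Delta}w
 +\frac\nu t(e^{s\Delta}-1)f_1+\Big(\frac\nu t-g_1\kappa\Big)f_1 .
\]
The first and third coefficients are $O(s/t)$ by \eqref{size}. So each term is
$O(\Lambda/t)$ in $L^2$, by \eqref{h1}, Lemma~\ref{comp} and $s\le\Lambda$.
\end{proof}

\section{Estimates for non-resonant terms}\label{S4}

Let $\cN=\{n\in\Z: n\ne1,\ g_n\ne0\}$. For $n\in\cN$ we put $m=|n-1|$, so that
$m\sim\J n$.

\subsection{Definition of the corrector}

\begin{Lem}\label{omega}
If $T_0$ is large enough, then for all $n\in\cN$ and $t\ge T_0$ we have
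$\omega_n\ne0$, and $\alpha_n=-\kappa/(s\omega_n)$ satisfies
$|\alpha_n|+t|\alpha_n'|\lesssim m^{-2}$.
\end{Lem}

\begin{proof}
Write $\omega_n=\frac12\zeta'^2(n-1)(n-\mu)$ with
$\mu=-\zeta\zeta''/\zeta'^2$. By \eqref{lim}, $\mu(t)\to\lambda/(1-\lambda)$.
This limit lies in $[0,1)$ and is an integer only if $\lambda=0$, in which case
$0\notin\cN$. Hence $|n-\mu|\gtrsim m$ for large $t$, uniformly in $n\in\cN$,
and $|\omega_n|\gtrsim m^2t^{-2\lambda}=m^2/(ts)$. Thus
$|\alpha_n|\lesssim m^{-2}$. Next,
\[
 \omega_n'=-\frac{n-1}{2}\big(2(n+1)\sigma\zeta\zeta'+\sigma'\zeta^2\big)
 =O(m^2t^{-2\lambda-1}).
\]
So the logarithmic derivatives of $\omega_n$, $\kappa$ and $s$ are all
$O(1/t)$, and the same holds for $\alpha_n$.
\end{proof}

For $n\in\cN$ we define
\begin{equation}\label{corr}
 z_n=\cT_nb_n,\qquad b_n=\alpha_nWa_n,\qquad a_n=e^{h\Delta}f_n,\qquad
 h=\frac{s}{m^2}.
\end{equation}
Here $a_n$ is $C^1$ in $t$ with values in $H^2$. Since $|y|^2W=s(1-W)$, we have
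$-\omega_n|y|^2b_n=\kappa(1-W)a_n$. Lemma~\ref{id} therefore gives
\begin{equation}\label{err}
 \cL z_n-\kappa\cT_nf_n=\cT_n\big(P_nb_n-\kappa Wa_n+\kappa(a_n-f_n)\big).
\end{equation}

\subsection{Estimate for the corrector}

\begin{Lem}\label{nr}
For $n\in\cN$,
\[
 t^{1/q}\norm{z_n}_r+t\norm{\cL z_n-\kappa\cT_nf_n}_2
 \lesssim E:=m^{\gamma-\delta}\Lambda .
\]
\end{Lem}

\begin{proof}
We drop the index from $a_n$, $b_n$ and $f_n$. Differentiating $W$ gives
\[
 t\partial_tW=-\rho W(1-W),\qquad s\nabla W=-2yW^2,\qquad
 s\Delta W=(8-2d-8W)W^2 .
\]
Since $0<W\le1$ and $|y|^2W\le s$, it follows that
\begin{equation}\label{W}
 t|\partial_tW|+|y\cdot\nabla W|\lesssim W,\qquad
 |y|W+s|\nabla W|\lesssim(sW)^{1/2},\qquad s|\Delta W|\lesssim W^2 .
\end{equation}
By \eqref{size}, $t|P_nb|\lesssim t|\partial_tb|+m|Ab|+s|\Delta b|$. The product
rule, \eqref{W} and Lemma~\ref{omega} give
\begin{align*}
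 |b|+t|\partial_tb|&\lesssim m^{-2}\big(W|a|+Wt|\partial_ta|\big),\\
 m|Ab|&\lesssim m^{-1}\big(W|a|+(sW)^{1/2}|\nabla a|\big),\\
 s|\Delta b|&\lesssim m^{-2}\big(W|a|+(sW)^{1/2}|\nabla a|+s|\Delta a|\big).
\end{align*}
As $h=s/m^2$, we obtain the pointwise bound
\begin{equation}\label{pt}
 |b|+s|\Delta b|+t|P_nb|\lesssim
 h|\Delta a|+W|a|+m^{-2}Wt|\partial_ta|+(hW)^{1/2}|\nabla a| .
\end{equation}

We show that each of the four terms on the right is $O(E)$ in $L^2$. First,
\eqref{h1} and Lemma~\ref{comp} give
\begin{equation}\label{a1}
 h\norm{\Delta a}_2+\norm{a-f}_2\lesssim h^{\delta/2}(m\log t)^\gamma=E .
\end{equation}
Second, $W\le W^{\delta/2}\le s^{\delta/2}|y|^{-\delta}$, because
$\delta\le2$. So \eqref{h2} and $u_+\in\dot H^{-\delta}$ give
\begin{equation}\label{a2}
 \norm{Wa}_2+\norm{We^{h\Delta}(|\phi|^pf)}_2\lesssim\norm{W\phi}_2
 \lesssim s^{\delta/2}\le E .
\end{equation}
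Third, $t\partial_ta=-\rho h\Delta a-in\nu e^{h\Delta}(|\phi|^pf)$ by
\eqref{dt}. Thus \eqref{a1} and \eqref{a2} give
$m^{-2}\norm{Wt\partial_ta}_2\lesssim E$. Fourth, we integrate by parts and use
\eqref{W} and $h\le s$:
\[
 h\int W|\nabla a|^2
 =-h\operatorname{Re}\int W\overline a\,\Delta a+\frac h2\int(\Delta W)|a|^2
 \lesssim\norm{Wa}_2\,h\norm{\Delta a}_2+\norm{Wa}_2^2\lesssim E^2 .
\]
Hence \eqref{pt} yields
\[
 \norm b_2+s\norm{\Delta b}_2+t\norm{P_nb}_2\lesssim E .
\]
Together with \eqref{a1}, \eqref{a2} and $\kappa\lesssim1/t$, this bounds
\eqref{err} by $O(E/t)$ in $L^2$. Finally, \eqref{scal} and the
Gagliardo--Nirenberg inequality give
\[
 \norm{z_n}_r\lesssim\zeta^{-2/q}\norm b_2^{1-1/q}\norm{\Delta b}_2^{1/q}
 \lesssim(\zeta^2s)^{-1/q}E\sim t^{-1/q}E .\qedhere
\]
\end{proof}

\subsection{Proof of main results}

\begin{proof}[Proof of Proposition~\ref{approx} and Theorem~\ref{T}]
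Since $\delta>1/2$, we have $0\le\gamma-\delta<1/2$. The Cauchy--Schwarz
inequality and $\sum n^2|g_n|^2<\infty$ then give
$\sum_{n\in\cN}m^{\gamma-\delta}|g_n|<\infty$. Set
\[
 u_a=z_1+\sum_{n\in\cN}g_nz_n .
\]
Each $z_n$ and each $\cL z_n$ is continuous in $t$ with values in $L^2$. By
Lemma~\ref{nr}, the series for $u_a$ and $\cL u_a$ converge in $L^2$, uniformly
in $t$. By \eqref{modes},
\[
 \cR=(\cL z_1-g_1\kappa\cT_1f_1)+\sum_{n\in\cN}g_n(\cL z_n-\kappa\cT_nf_n).
\]
Lemmas \ref{res} and \ref{nr} now prove Proposition~\ref{approx}, and
Theorem~\ref{T} follows by Proposition~\ref{abs}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
The summability of $|n||g_n|$ makes $g$ Lipschitz continuous, and the lower
bounds imposed on $\delta$ are at least $d/2$. So Theorem~\ref{T} applies. For
$b<\lambda+\rho\delta/2$ the function $t^{b-\lambda}\Lambda(t)$ is bounded.
Since $\J{t'}^{-\lambda}\le1$ and $t^{b-2\lambda}\le t^{b-\lambda}$,
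\eqref{main} implies \eqref{KM}.

Let $\widetilde u$ be as in the uniqueness statement. We have $q_*>6>q_1$ if
$d=1$, and $q_*>10/3\ge q_d$ if $d=2,3$. Thus \eqref{KM} and
$\phi\in L^2\cap L^\infty$ give $\widetilde u\in L^{q_*}_{\rm loc}L^{r_*}$. The
lower bound on $b$ implies $b-\lambda>d/4\ge\beta$. Hence
$\norm{\widetilde u(t)-u_p(t)}_2=o(t^{-\beta})$, and $\widetilde u=u$ by
Theorem~\ref{T}.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{comp}]
Plancherel's theorem gives $[\phi]_\delta\lesssim\norm\phi_{H^\delta}$, since
$\delta\le2$. It remains to treat $f_n$ and $w-\phi$. These have the form
$G(\phi)$, where
\[
 G(z)=|z|^{1+p}e^{in(\arg z-\nu|z|^p\log t)}\qquad\text{or}\qquad
 G(z)=z\big(e^{-i\nu|z|^p\log t}-1\big).
\]
Put $M=\J n\log t$ in the first case and $M=\log t$ in the second. Let $D$
denote the derivative on $\C=\R^2$. In both cases $G$ is $C^1$, $DG(0)=0$, and
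differentiation gives
\[
 |D^jG(z)|\lesssim M^j|z|^{1+p-j}\qquad(j=1,2,\quad 0<|z|\le1).
\]
We must show that $[G(\phi)]_\delta\lesssim M^\gamma$. Write
$\phi_\pm=\phi(\cdot\pm k)$.

If $\delta\le1$, this follows from
$\norm{G(\phi_\pm)-G(\phi)}_2\lesssim M\norm{\phi_\pm-\phi}_2
\lesssim M|k|^\delta\norm\phi_{H^\delta}$.

Let $\delta>1$. For $|z'|\le|z|\le1$ with $z\ne0$ we have
\[
 |DG(z)-DG(z')|\lesssim M|z|^p\min\Big(1,\frac{M|z-z'|}{|z|}\Big)
 \le M^\delta|z-z'|^{\delta-1}.
\]
The first inequality follows from the bound on $D^2G$ if $|z-z'|\le|z|/2$, and
from the bound on $DG$ otherwise. The second uses $0<\delta-1\le\min(1,p)$.
Taylor's formula now gives
\[
 |G(\phi_+)+G(\phi_-)-2G(\phi)|\lesssim
 M|\phi_++\phi_--2\phi|+M^\delta\sum_\pm|\phi_\pm-\phi|^\delta .
\]
Since $\norm{\phi_\pm-\phi}_{2\delta}\le|k|\norm{\nabla\phi}_{2\delta}$, we
obtain
\[
 [G(\phi)]_\delta\lesssim M[\phi]_\delta+M^\delta\norm{\nabla\phi}_{2\delta}^\delta .
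\]
Finally, $\delta>d/2$ implies $\delta-1>d(\frac12-\frac1{2\delta})$. So
$\norm{\nabla\phi}_{2\delta}\lesssim\norm\phi_{H^\delta}$ by Sobolev's
inequality, and the proof is complete.
\end{proof}

\end{document}
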